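\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\EF}{\mathcal{EF}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lead}{\operatorname{in}}

\begin{document}

\title{On the Inequalities of Schmidt Ranks and the Five-Party Rank Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pure quantum state of $n$ parties has a Schmidt rank across each of the $2^{n-1}-1$ bipartitions of the parties. Which linear inequalities do the logarithms of these ranks satisfy? Let $\RC_n$ be the closed convex cone generated by the vectors of logarithms. Cadney, Huber, Linden and Winter began the study of $\RC_n$, and Song, Chen, Sun and Hu completed the case $n=4$ by proving a conjecture of theirs.
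We determine $\RC_5$, and with it all linear inequalities between the log-ranks of the marginals of a four-partite density matrix. The cone is cut out by six explicit families, one of which is the new inequality $r_{12}^2\le r_2\,r_{13}\,r_{14}\,r_{15}$.
More generally, for every $n$ we characterize the valid inequalities whose smaller side involves only ranks of one or two parties. They are the combinations of what we call cut-cover inequalities. That there are no others follows from a tensor version of the union-of-boxes method which Tan and Zeng used for projected volumes.
We also show that some cut-cover inequalities fail for every $n\ge 8$, so this description does not extend to all $n$. The cases $n=6,7$ are left as a conjecture.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\HH_1,\dots,\HH_n$ be finite-dimensional complex Hilbert spaces, one for each of $n\ge2$ \emph{parties}. A \emph{state} is a nonzero tensor $\psi\in\HH_1\otimes\cdots\otimes\HH_n$. Given $A\subseteq[n]=\{1,\dots,n\}$, view $\psi$ as a matrix whose rows are indexed by a basis of $\bigotimes_{i\in A}\HH_i$ and whose columns are indexed by a basis of $\bigotimes_{i\notin A}\HH_i$. Its rank $r_A=r_A(\psi)$ is the \emph{Schmidt rank} across $A$. Clearly $r_A=r_{[n]\setminus A}$ and $r_\emptyset=1$.

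A \emph{cut} is a partition of $[n]$ into two nonempty sides, and we name it by either side. The \emph{log-rank vector} $\rho(\psi)$ is indexed by the cuts and has entries $\rho_A=\log r_A$.\footnote{Logarithms have base $2$. For a vector $t$ indexed by cuts we put $t_\emptyset=t_{[n]}=0$. We write $t_{12}$ for $t_{\{1,2\}}$ and $aZ$ for $\{a\}\cup Z$. For a vector $c$ indexed by parties, $c(Z)=\sum_{v\in Z}c_v$.} The subject of this paper is the \emph{rank cone}
\[
\RC_n=\text{the closed convex cone generated by }\{\rho(\psi)\mid \psi \text{ is a state of $n$ parties}\}.
\]
The local dimensions are not restricted. Call a homogeneous linear inequality \emph{valid} if it holds on $\RC_n$. Two questions present themselves.
\begin{enumerate}
\item What are the valid inequalities for a given number of parties?
\item Is there a simple family of states on which it suffices to test them?
\end{enumerate}

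Cadney, Huber, Linden and Winter~\cite{CHLW} took up this problem and reduced the case $n=4$ to one conjectured inequality, $r_{23}\le r_{12}r_{13}$. Song, Chen, Sun and Hu~\cite{SCSH} proved it. Together their results give the following.

\begin{theorem}[\cite{CHLW,SCSH}]
\label{thm:four}
Every state satisfies
\begin{align}
r_{A\sd A'}&\le r_A\,r_{A'} &&\text{for all }A,A'\subseteq[n],\tag{R1}\label{R1}\\
r_{X\cup Y\cup Z}^2&\le r_{X\cup Y}\,r_{X\cup Z}\,r_{Y\cup Z}&&\text{for all pairwise disjoint }X,Y,Z\subseteq[n].\tag{R2}\label{R2}
\end{align}
For $n=4$, the logarithmic forms of these inequalities define $\RC_4$.
\end{theorem}

To our knowledge, $\RC_n$ has not been determined for any $n\ge5$.

\subsection{Our Results}

Our description uses the following class of inequalities.

\begin{definition}[Cut-cover inequalities]
Let $B$ be a cut. A vector $\alpha\ge0$ indexed by the cuts \emph{covers} $B$ if, for all $u\in B$ and $v\notin B$, the cuts that separate $u$ from $v$ have total weight at least $1$. The corresponding \emph{cut-cover inequality} is
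\[
r_B\le\prod_A r_A^{\alpha_A},\qquad\text{or in linear form}\qquad \rho_B\le\sum_A\alpha_A\rho_A .
\]
\end{definition}

\begin{example}
\label{ex:cover}
Both \eqref{R1} and \eqref{R2} are cut-cover inequalities. So is
\[
r_{12}^{\,n-3}\le r_2^{\,n-4}\prod_{v=3}^n r_{1v}\qquad(n\ge4).
\]
Indeed, for $v\ge3$ each of the pairs $\{1,v\}$ and $\{2,v\}$ is separated by $n-3$ of the cuts on the right, counted with multiplicity.
\end{example}

Let $\CC_n$ be the polyhedral cone of nonnegative vectors that satisfy all cut-cover inequalities. Our test states are \emph{EPR flowers}, that is, direct sums of networks of maximally entangled pairs. They play the part of the unions of boxes in the work of Tan and Zeng~\cite{TZ}. In Section~\ref{sec:flower} we define them, together with a cone $\EF_n$ of limits of their normalized log-rank vectors. Flowers rule out every inequality that does not come from covers.

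\begin{theorem}
\label{thm:flower}
For every $n$, we have $\EF_n=\CC_n\subseteq\RC_n$. Moreover, suppose that
\begin{equation}
\label{eq:general}
\sum_B\beta_B\rho_B\le\sum_A\alpha_A\rho_A
\end{equation}
is valid, where $\alpha,\beta\ge0$ and $\beta\ne0$. Then $\alpha=\sum_B\beta_B\,\alpha^B$, where each $\alpha^B$ covers $B$.
\end{theorem}

The harder direction is to prove cut-cover inequalities. Our main technical result does this whenever one side of $B$ has at most two parties.

\begin{theorem}[Pair Cover Theorem]
\label{thm:pair}
Let $n$ be arbitrary and let $B$ be a cut with $|B|\le2$. Then every cut-cover inequality for $B$ is valid.
\end{theorem}

\begin{corollary}
\label{cor:pair}
Suppose that every cut $B$ with $\beta_B>0$ in \eqref{eq:general} has a side with at most two parties. Then \eqref{eq:general} is valid if and only if $\alpha=\sum_B\beta_B\alpha^B$ with $\alpha^B$ covering $B$. In particular, its validity can be decided by linear programming.
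\end{corollary}

With five parties, every cut has such a side. This answers both questions for $n=5$, and the answer can be made explicit.

\begin{theorem}[The five-party cone]
\label{thm:five}
We have $\RC_5=\CC_5=\EF_5$. This cone is defined by the logarithmic forms of \eqref{R1}, \eqref{R2} and the following inequalities, taken under all permutations of the parties:
\begin{align}
r_1^2&\le r_{12}\,r_{13}\,r_{14},\tag{R3}\label{R3}\\
r_1^3&\le r_{12}\,r_{13}\,r_{14}\,r_{15},\tag{R4}\label{R4}\\
r_1^3&\le r_{12}^2\,r_{23}\,r_{24}\,r_{25},\tag{R5}\label{R5}\\
r_{12}^2&\le r_2\,r_{13}\,r_{14}\,r_{15}.\tag{R6}\label{R6}
\end{align}
\end{theorem}

Inequalities \eqref{R3}--\eqref{R5} have a single party on the left. They follow from the known device of making one marginal maximally mixed and applying strong subadditivity (see~\cite{CHLW}), and we do not regard their validity as new. Inequality \eqref{R6} is not a consequence of \eqref{R1}--\eqref{R5}, as Example~\ref{ex:indep} shows.

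One might now expect that $\RC_n=\CC_n$ for all $n$. This is false.

\begin{theorem}
\label{thm:eight}
For $n\ge8$, we have $\CC_n\subsetneq\RC_n$. Moreover, as $n\to\infty$ there are states, cuts $B$ and covers $\alpha$ of $B$ with $\rho_B\ge\Omega(\sqrt{\log n})\sum_A\alpha_A\rho_A>0$.
\end{theorem}

The counterexamples are stabilizer states. In Appendix~\ref{app:entropy} we prove that for $n\le7$ all cut-cover inequalities hold for the von Neumann entropy, and hence for the ranks of stabilizer states. For general states we have not been able to settle $n=6$ and $n=7$.

\begin{conjecture}
\label{conj}
$\RC_n=\CC_n$ for $n=6$ and $n=7$.
\end{conjecture}

In summary,
\[
\EF_n=\CC_n=\RC_n\quad(n\le5),\qquad\qquad \EF_n=\CC_n\subsetneq\RC_n\quad(n\ge8).
\]

\subsection{A Motivating Problem from Quantum Marginals}

Suppose we are told the ranks of all marginals of an unknown density matrix $\sigma$ on $k$ systems, and we wish to know whether these data are consistent. Every $\sigma$ has a purification with one additional party, and the ranks of the marginals of $\sigma$ are the Schmidt ranks of the purification. Thus $\RC_{k+1}$ encodes the linear constraints on the log-ranks of the marginals. Theorem~\ref{thm:four} lists them for three systems, and Theorem~\ref{thm:five} lists them for four.

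\begin{example}
Let $\sigma$ be a density matrix on systems $P,Q,R,S$, and let party $2$ in \eqref{R6} be the purifying party. We obtain
\[
(\rank\sigma_{QRS})^2\le\rank\sigma_{PQRS}\cdot\rank\sigma_{PQ}\cdot\rank\sigma_{PR}\cdot\rank\sigma_{PS}.
\]
\end{example}

Vectors of Schmidt ranks are also used to measure the dimensionality of multipartite entanglement~\cite{HdV}. A valid inequality turns a certified lower bound on one rank into a lower bound on a product of others.

\subsection{Other Related Work}

The geometric counterpart of our problem asks for the inequalities between the volumes of the coordinate projections of a compact set. Bollob\'as and Thomason~\cite{BT} proved the uniform cover inequalities. Tan and Zeng~\cite{TZ} used rectangular flowers and unions of boxes, together with duality, to restrict the form of any valid inequality. Their Exact Single Cover Theorem uses a separating hyperplane to choose a box for one term on the smaller side. Leader, Ran\dj{}elovi\'c and R\"aty~\cite{LRR} then showed that the uniform cover inequalities define the closed convex hull. Theorem~\ref{thm:flower} carries this idea over to tensors. Sums and products of states also appear in~\cite{CHLW}.

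The log-rank is the R\'enyi entropy of order $0$. For orders other than $0$ and $1$, nonnegativity is the only homogeneous inequality~\cite{LMW}. For order $1$, the von Neumann entropy, strong subadditivity~\cite{LR} gives the complete answer for pure states of four parties~\cite{Pip}. We know of no such description for five parties. Log-ranks are not submodular, so entropy inequalities do not transfer to them directly.

Our proof of Theorem~\ref{thm:pair} combines two tools. The first is the Schur--Weyl decomposition of a tensor power, which Christandl, Vrana and Zuiddam~\cite{CVZ} used to study asymptotic tensor parameters. The second is the Slepian--Wolf theorem~\cite{SW,Cov}, which we apply to the leading terms of a subspace. That step is modelled on Tutte's linking theorem for matroids~\cite{Tut}.

\section{Proof of Theorem~\ref{thm:flower}: EPR Flowers}
\label{sec:flower}

Two operations on states will be used. The tensor product $\psi\otimes\varphi$, taken party by party, multiplies Schmidt ranks. The direct sum $\psi\oplus\varphi\in\bigotimes_i(\HH_i\oplus\HH_i')$ adds them, since its matrix across every cut is block diagonal. The direct sum is the analogue of a union of boxes with disjoint projections.

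\begin{definition}
Given a positive integer $d_{uv}$ for every pair of parties, the corresponding \emph{EPR network} is the tensor product, over all pairs, of the states $\sum_{i=1}^{d_{uv}}e_i\otimes e_i$ shared by $u$ and $v$. An \emph{EPR flower} is a direct sum of finitely many EPR networks.
\end{definition}

For nonnegative real weights $p=(p_{uv})$ on the pairs, let
\[
\delta(p)_A=\sum_{u\in A,\ v\notin A}p_{uv}.
\]
Define $\EF_n$ to be the set of coordinatewise maxima of finitely many vectors $\delta(p)$.

\begin{lemma}
\label{lm:limit}
Every $f\in\EF_n$ is a limit of vectors $\rho(\psi_N)/N$, where the $\psi_N$ are EPR flowers. In particular, $\EF_n\subseteq\RC_n$.
\end{lemma}

\begin{proof}
Write $f=\max_{j\le k}\delta(p^j)$. Let $\psi_N$ be the direct sum of the $k$ networks with dimensions $\lfloor2^{Np^j_{uv}}\rfloor$. Then
\[
r_A(\psi_N)=\sum_{j\le k}\ \prod_{u\in A,\ v\notin A}\lfloor2^{Np^j_{uv}}\rfloor ,
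\]
so $\rho(\psi_N)_A=Nf_A+O(1)$.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:flower}.}
Let $Q_B$ be the polyhedron of all covers of $B$. For a vector $t\ge0$, put $\tau_B(t)=\min_{\gamma\in Q_B}\langle\gamma,t\rangle$. By linear programming duality,
\begin{equation}
\label{eq:dual}
\tau_B(t)=\max\big\{\delta(p)_B\ \big|\ p\ge0\text{ is supported on the pairs separated by }B,\ \ \delta(p)\le t\big\}.
\end{equation}
Choose a maximizer $p^B$ for each cut $B$, and let $f=\max_B\delta(p^B)$. Then
\begin{equation}
\label{eq:flower}
f\in\EF_n,\qquad f\le t,\qquad f_B\ge\tau_B(t)\quad\text{for every }B.
\end{equation}

If $t\in\CC_n$, then $\tau_B(t)\ge t_B$ for all $B$, so $f=t$. Hence $\CC_n\subseteq\EF_n$. Conversely, each $\delta(p)$ satisfies every cut-cover inequality, as one sees by summing the covering condition with weights $p_{uv}$. These inequalities have a single term on the smaller side, so they are preserved by coordinatewise maxima. Thus $\EF_n=\CC_n$, and Lemma~\ref{lm:limit} gives $\CC_n\subseteq\RC_n$.

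For the second statement, let $Q=\sum_B\beta_BQ_B$, a Minkowski sum of polyhedra. Since $\beta\ne0$, the polyhedron $Q$ is closed under increasing coordinates. If $\alpha\notin Q$, a separating hyperplane therefore has a normal $t\ge0$, and
\[
\langle\alpha,t\rangle<\min_{\gamma\in Q}\langle\gamma,t\rangle=\sum_B\beta_B\tau_B(t).
\]
The vector $f$ in \eqref{eq:flower} lies in $\RC_n$ and satisfies $\langle\alpha,f\rangle\le\langle\alpha,t\rangle<\sum_B\beta_Bf_B$. So \eqref{eq:general} is not valid.
\qed

\section{Proof of Theorem~\ref{thm:pair}: The Pair Cover Theorem}
\label{sec:pair}

We will use three elementary facts about $r_A$.
\begin{enumerate}
\item[F1.] It does not increase when a linear map is applied to one party, and the set of tensors with $r_A\le k$ is closed.
\item[F2.] It is subadditive: $r_A(\psi+\varphi)\le r_A(\psi)+r_A(\varphi)$.
\item[F3.] Moving a party of dimension $d$ to the other side multiplies it by at most $d$.
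\end{enumerate}
The proof has three steps. We first treat \emph{balanced} families of cuts. We then compress the parties outside $B$, so that moving them across a cut becomes cheap. Finally we move parties so as to balance an arbitrary cover.

\subsection{Balanced Families}

For a Hilbert space $\HH$ of dimension $d$, Schur--Weyl duality decomposes the identity of $\HH^{\otimes N}$ into orthogonal projections $P_\lambda$, indexed by the partitions $\lambda$ of $N$ into at most $d$ parts. There are at most $(N+1)^d$ of them, and
\begin{equation}
\label{eq:SW}
\rank P_\lambda\le(N+1)^{d^2}\,2^{NH(\lambda/N)},
\end{equation}
where $H$ is the Shannon entropy (see, e.g., \cite{CVZ}). We need one direction of the description of moment polytopes due to Mumford~\cite{Ness} and Brion~\cite{Bri}. For the form below, see~\cite{WDGC,CVZ}.

\begin{theorem}
\label{thm:moment}
Let $\psi$ be a state, and suppose that $(P_{\lambda_1}\otimes\cdots\otimes P_{\lambda_n})\psi^{\otimes N}\ne0$, where $P_{\lambda_i}$ acts on $\HH_i^{\otimes N}$. Then the closure of the orbit of $\psi$ under $GL(\HH_1)\times\cdots\times GL(\HH_n)$ contains a unit vector $\varphi$ whose marginal on party $i$ has spectrum $\lambda_i/N$, for every $i$.
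\end{theorem}

A random subset $Z$ of a set $V$ is \emph{balanced} if $\Pr[v\in Z]=1/2$ for every $v\in V$. No independence is assumed.

\begin{lemma}
\label{lm:balanced}
Let $a,b$ be distinct parties, let $V=[n]\setminus\{a,b\}$, and let $Z$ be a balanced random subset of $V$. Then every state satisfies $\rho_{ab}\le2\,\E\,\rho_{aZ}$.
\end{lemma}

\begin{proof}
We first prove an entropy inequality. Let $\varphi$ be a unit vector, and let $S(A)$ be the von Neumann entropy of its marginal on $A$. Order $V$, let $V_{<v}$ be the set of parties preceding $v$, and put
\[
g_v=S(aV_{<v}\cup\{v\})-S(aV_{<v}).
\]
Strong subadditivity~\cite{LR} says that $S$ is submodular. Adding the elements of $Z$ one at a time therefore gives $S(aZ)\ge S(a)+\sum_{v\in Z}g_v$. Since $Z$ is balanced and $\varphi$ is pure,
\begin{equation}
\label{eq:entropy}
2\,\E\,S(aZ)\ \ge\ 2S(a)+\sum_{v\in V}g_v\ =\ S(a)+S(aV)\ =\ S(a)+S(b).
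\end{equation}

Now fix $\psi$ and put $R=2\,\E\,\rho(\psi)_{aZ}$. Decompose
\[
\psi^{\otimes N}=\sum_{\lambda}\psi_\lambda,\qquad\psi_\lambda=(P_{\lambda_1}\otimes\cdots\otimes P_{\lambda_n})\psi^{\otimes N}.
\]
The number of terms is polynomial in $N$. For a nonzero term, take $\varphi$ from Theorem~\ref{thm:moment}. By F1, its entropies satisfy $S(A)\le\log r_A(\varphi)\le\rho(\psi)_A$ for all $A$. Hence \eqref{eq:entropy} gives
\[
H(\lambda_a/N)+H(\lambda_b/N)\le R.
\]
By \eqref{eq:SW}, we get $r_{ab}(\psi_\lambda)\le\rank P_{\lambda_a}\cdot\rank P_{\lambda_b}\le\mathrm{poly}(N)\,2^{NR}$. Summing over $\lambda$ with F2 yields $r_{ab}(\psi)^N\le\mathrm{poly}(N)\,2^{NR}$. Take $N$th roots and let $N\to\infty$.
\end{proof}

When $Z$ is uniform on a set and its complement, Lemma~\ref{lm:balanced} is a form of the inequality of Song, Chen, Sun and Hu. When $V=\{3,4,5\}$ and $Z$ is uniform on $\{3\},\{4\},\{5\},V$, it is \eqref{R6}.

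\subsection{Compression}

We use the Slepian--Wolf theorem for several sources~\cite{SW,Cov}, at a corner of its rate region.

\begin{theorem}
\label{thm:SW}
Let $X=(X_1,\dots,X_m)$ be a random vector with finitely many values, and put $c_v=H(X_v\mid X_1,\dots,X_{v-1})$. For every $\varepsilon>0$ and all large $N$, there are maps $h_1,\dots,h_m$, where $h_v$ takes at most $2^{N(c_v+\varepsilon)}$ values, with the following property. A sequence $X^N$ of $N$ independent copies of $X$ can be recovered from $(h_1(X_1^N),\dots,h_m(X_m^N))$ with probability at least $1/2$.
\end{theorem}

\begin{definition}
Let $t$ be a vector indexed by cuts, let $B$ be a cut, and let $V=[n]\setminus B$. A \emph{rate vector} for $(t,B)$ is a vector $c\in\R^V$ such that
\[
c\ge0,\qquad c(V)=t_B,\qquad c(Z)\le t_Z\quad\text{for all }Z\subseteq V.
\]
\end{definition}

\begin{lemma}
\label{lm:compress}
For every state $\psi$ and every cut $B$, there is a rate vector $c$ for $(\rho(\psi),B)$ with the following property. For every $\varepsilon>0$ and all large $N$, there is a state $\chi$ of the same $n$ parties such that
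\begin{enumerate}
\item[(i)] $r_A(\chi)\le r_A(\psi)^N$ for every $A$;
\item[(ii)] $r_B(\chi)\ge r_B(\psi)^N/2$;
\item[(iii)] every party $v\notin B$ has dimension at most $2^{N(c_v+\varepsilon)}$ in $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the parties so that $V=\{1,\dots,m\}$. For nonempty $Z\subseteq V$, let $W_Z\subseteq\bigotimes_{v\in Z}\HH_v$ be the space of all contractions of $\psi$ with linear functionals on the parties outside $Z$. Then $\dim W_Z=r_Z$.

Fix a basis $e_0,e_1,\dots$ of each $\HH_v$. The product basis vectors $e_x$ are indexed by tuples $x$, which we order lexicographically. The \emph{leading tuple} of a nonzero vector is the largest tuple that has a nonzero coefficient. Let $\lead(W)$ be the set of leading tuples of the nonzero vectors in a subspace $W$. Gaussian elimination gives $|\lead(W)|=\dim W$. Put $I=\lead(W_V)$, so that $|I|=r_B$. For each $x\in I$, choose $s_x\in W_V$ with leading tuple $x$ and leading coefficient $1$.

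Let $x\in I$. Contract $s_x$ with the dual basis vector indexed by $x_{V\setminus Z}$. The result lies in $W_Z$ and has leading tuple $x_Z$. Thus the projection of $I$ to the coordinates in $Z$ has at most $r_Z$ elements.

Let $X$ be uniform on $I$, and put $c_v=H(X_v\mid X_1,\dots,X_{v-1})$. Then $c\ge0$ and $c(V)=\rho_B$. Since conditioning reduces entropy, we also have $c(Z)\le H(X_Z)\le\rho_Z$. So $c$ is a rate vector.

Take the maps $h_v$ from Theorem~\ref{thm:SW}. Since $X^N$ is uniform on $I^N$, the joint map $(h_1,\dots,h_m)$ takes at least $|I|^N/2$ distinct values on $I^N$. Let $L_v$ be the linear map on $\HH_v^{\otimes N}$ that sends the basis vector indexed by a sequence $y$ to a basis vector indexed by $h_v(y)$. Put $L=\bigotimes_vL_v$. The images under $L$ of the vectors $e_{x^1}\otimes\cdots\otimes e_{x^N}$, with $x^1,\dots,x^N\in I$, span a space of dimension at least $|I|^N/2$.

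To pass from these basis vectors to $W_V$, choose an integer $K$ larger than all local dimensions. For $z>0$, define
\[
D_v(z)e_i=z^{iK^{m-v}}e_i,\qquad D(z)=\bigotimes_vD_v(z).
\]
Then $D(z)e_x=z^{\omega(x)}e_x$, where $\omega$ is strictly increasing in the lexicographic order. Hence $z^{-\omega(x)}D(z)s_x\to e_x$ as $z\to\infty$. Linear independence is an open condition. So for large $z$, the map $L\circ D(z)^{\otimes N}$ has rank at least $|I|^N/2$ on $W_V^{\otimes N}$.

Fix such a $z$, and let $\chi$ be obtained from $\psi^{\otimes N}$ by applying $L_v\circ D_v(z)^{\otimes N}$ to each party $v\in V$. Then (i) follows from F1, and (iii) holds by construction. Finally, $r_B(\chi)$ is the dimension of the image of $W_V^{\otimes N}$, which gives (ii).
\end{proof}

\subsection{From Balanced Families to Covers}

The next lemma concerns arbitrary vectors. We will use it again in Section~\ref{sec:five}.

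\begin{lemma}
\label{lm:criterion}
Let $t\ge0$, let $B$ be a cut with complement $V$, and let $c$ be a rate vector for $(t,B)$. Then $t$ satisfies all cut-cover inequalities for $B$ in each of the following cases.
\begin{enumerate}
\item[(a)] $|B|=1$.
\item[(b)] $B=\{a,b\}$, and for all jointly distributed random subsets $Z,Z'$ of $V$ with $Z'$ balanced,
\begin{equation}
\label{eq:criterion}
\E\big[t_{aZ}+c(Z\sd Z')\big]\ge t_B/2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ cover $B$. In case (a), name each cut by its side $Z\subseteq V$. Every $v\in V$ lies in sets of total weight at least $1$, so
\[
\sum_Z\alpha_Zt_Z\ge\sum_Z\alpha_Zc(Z)\ge c(V)=t_B.
\]

In case (b), name each cut by the side that avoids $b$. This side is $Y$ or $aY$, for some $Y\subseteq V$. Put
\[
s_v=\sum_{Y\ni v}\alpha_Y,\qquad g=\sum_Y\alpha_{aY}.
\]
If $g=0$, the argument for (a) applies. Otherwise, let $Z$ be the random subset with $\Pr[Z=Y]=\alpha_{aY}/g$, and put $q_v=\Pr[v\in Z]$. The covering conditions for the pairs $\{a,v\}$ and $\{b,v\}$ are $s_v+g(1-q_v)\ge1$ and $s_v+gq_v\ge1$. Together they say that
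\begin{equation}
\label{eq:sv}
s_v\ge1-g/2+g\,|q_v-1/2|.
\end{equation}

We modify $Z$ to obtain a balanced set $Z'$. If $q_v>1/2$ and $v\in Z$, delete $v$ with probability $(q_v-1/2)/q_v$. If $q_v<1/2$ and $v\notin Z$, insert $v$ with probability $(1/2-q_v)/(1-q_v)$. Then $Z'$ is balanced and $\Pr[v\in Z\sd Z']=|q_v-1/2|$. By \eqref{eq:sv} and \eqref{eq:criterion},
\[
\sum_A\alpha_At_A\ \ge\ \sum_vs_vc_v+g\,\E\,t_{aZ}\ \ge\ (1-g/2)\,t_B+g\,\E\big[t_{aZ}+c(Z\sd Z')\big]\ \ge\ t_B.\qedhere
\]
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:pair}.}
Fix a state $\psi$, put $t=\rho(\psi)$, and take $c$ from Lemma~\ref{lm:compress}. If $|B|=1$, apply Lemma~\ref{lm:criterion}(a). If $B=\{a,b\}$, it suffices to verify \eqref{eq:criterion}.

Let $\varepsilon>0$, let $N$ be large, and take $\chi$ from Lemma~\ref{lm:compress}. By F3, (i) and (iii), every outcome of $(Z,Z')$ satisfies
\[
\rho(\chi)_{aZ'}\le N\big(t_{aZ}+c(Z\sd Z')+n\varepsilon\big).
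\]
Apply (ii), and then Lemma~\ref{lm:balanced} to $\chi$ and $Z'$. We obtain
\[
Nt_B-1\ \le\ \rho(\chi)_{ab}\ \le\ 2\,\E\,\rho(\chi)_{aZ'}\ \le\ 2N\,\E\big[t_{aZ}+c(Z\sd Z')\big]+2Nn\varepsilon .
\]
Divide by $N$, let $N\to\infty$, and then let $\varepsilon\to0$.
\qed

\medskip
Corollary~\ref{cor:pair} follows from Theorems~\ref{thm:flower} and~\ref{thm:pair}. By \eqref{eq:dual}, Theorem~\ref{thm:pair} also has a form that resembles the box theorem of~\cite{BT}. For every state and every cut $B$ with $|B|\le2$, there are weights $p\ge0$ with $\delta(p)_B=\rho_B$ and $\delta(p)\le\rho$.

\section{Proof of Theorem~\ref{thm:five}: The Five-Party Cone}
\label{sec:five}

Theorems~\ref{thm:flower} and~\ref{thm:pair} already give $\RC_5=\CC_5=\EF_5$. Counting the cuts that separate each pair shows that \eqref{R1}--\eqref{R6} are cut-cover inequalities. It remains to show that they imply all the others.

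Let $t$ satisfy the linear forms of \eqref{R1}--\eqref{R6}. Taking $A=A'$ in \eqref{R1} shows that $t\ge0$. Apply \eqref{R2} to the sets $A\setminus A'$, $A'\setminus A$ and $A\cap A'$, and then apply \eqref{R1}. This gives $2t_{A\cup A'}\le t_A+t_{A'}+t_{A\sd A'}\le2t_A+2t_{A'}$, that is,
\begin{equation}
\label{eq:union}
t_{A\cup A'}\le t_A+t_{A'}.
\end{equation}

\begin{lemma}
\label{lm:rate}
For every $B\subseteq[5]$ with $|B|\in\{1,2\}$, there is a rate vector for $(t,B)$.
\end{lemma}

\begin{proof}
Let $V=[5]\setminus B$. By linear programming duality, it suffices to prove $\sum_Z\gamma_Zt_Z\ge t_V$ for every vertex $\gamma$ of the polyhedron
\[
\Big\{\gamma\ge0\ \Big|\ \sum_{Z:\ v\in Z\subseteq V}\gamma_Z\ge1\text{ for all }v\in V\Big\}.
\]
Let $U$ be the set of $v$ at which equality holds. Since $\gamma$ is a vertex, the sets $Z\cap U$ with $\gamma_Z>0$ have linearly independent indicator vectors. With the weights $\gamma_Z$, they cover each element of $U$ exactly once. In other words, they form a minimal balanced collection on $U$.

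Shapley~\cite{Sha} listed these collections for $|U|\le4$. Up to relabelling, they are the partitions, with all weights $1$, and the following:
\begin{center}
\begin{tabular}{c|c|l|l}
case & $|U|$ & sets & weights\\ \hline
1 & 3 & $12,\ 13,\ 23$ & $1/2,\ 1/2,\ 1/2$\\
2 & 4 & $12,\ 13,\ 23,\ 4$ & $1/2,\ 1/2,\ 1/2,\ 1$\\
3 & 4 & $123,\ 124,\ 34$ & $1/2,\ 1/2,\ 1/2$\\
4 & 4 & $123,\ 14,\ 24,\ 3$ & $1/2,\ 1/2,\ 1/2,\ 1/2$\\
5 & 4 & $123,\ 14,\ 24,\ 34$ & $2/3,\ 1/3,\ 1/3,\ 1/3$\\
6 & 4 & $123,\ 124,\ 134,\ 234$ & $1/3,\ 1/3,\ 1/3,\ 1/3$
\end{tabular}
\end{center}
For a partition of $U$, the sets $Z$ have weight $1$ and union $V$, so \eqref{eq:union} applies.

In case 1 with $U=V$, the required inequality is \eqref{R2}. In case 1 with $V=\{1,2,3,4\}$, the element $4$ is covered with weight greater than $1$, so it lies in all three sets. These sets are then the complements of $\{3,5\},\{2,5\},\{1,5\}$, and the required inequality is \eqref{R3}.

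In the remaining cases $U=V=\{1,2,3,4\}$. Case 2 follows from $t_V\le t_{123}+t_4$ and \eqref{R2}. Case 3 is \eqref{R2} for the sets $\{1,2\},\{3\},\{4\}$. Case 4 reduces to a relabelling of case 3, since $t_{134}\le t_{14}+t_3$. Cases 5 and 6 are \eqref{R5} and \eqref{R4}, respectively.
\end{proof}

\noindent{\em Proof of Theorem~\ref{thm:five}.}
By Lemmas~\ref{lm:criterion} and~\ref{lm:rate}, we only need to verify \eqref{eq:criterion} when $B=\{a,b\}$, $|V|=3$, and $c$ is a rate vector. Define
\[
F(Z)=\min_{Y\subseteq V}\big[t_{aY}+c(Y\sd Z)\big]\qquad(Z\subseteq V).
\]
It suffices to prove $\E F(Z')\ge t_B/2$ for every balanced $Z'$.

Identify the subsets of $V$ with the points of $\{-1,1\}^3$. A balanced distribution is then one with mean zero. Subtract multiples of the uniform distributions on complementary pairs until no such pair remains in the support. What is left has mean zero and uses at most one endpoint of each of the four diagonals of the cube. Up to scaling, the directions of these diagonals satisfy exactly one linear relation: the four points of a parity class sum to zero. So what is left is a multiple of the uniform distribution on a parity class. It therefore suffices to treat complementary pairs and parity classes.

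\textbf{Case 1: a complementary pair.} Let $Y$ and $Y'$ attain the minima in $F(Z)$ and $F(V\setminus Z)$, and put $D=Y\sd Y'$. By \eqref{R1}, we have $t_{aY}+t_{aY'}\ge t_D\ge c(D)$. The symmetric difference of $Y\sd Z$ and $Y'\sd(V\setminus Z)$ is $V\setminus D$. Hence
\begin{equation}
\label{eq:antipodal}
F(Z)+F(V\setminus Z)\ge c(D)+c(V\setminus D)=t_B .
\end{equation}

\textbf{Case 2: a parity class $\{Z_1,Z_2,Z_3,Z_4\}$.} We must show that $\sum_iF(Z_i)\ge2t_B$. Suppose first that $F(Z_i)=t_{aZ_i}$ for all $i$. For the odd class the sum is $t_b+\sum_{v\in V}t_{av}$, and for the even class it is $t_a+\sum_{v\in V}t_{bv}$. In both cases the required inequality is \eqref{R6}.

Otherwise, we may assume that the minimum in $F(Z_1)$ is attained at some $Y\ne Z_1$. Choose $v\in Y\sd Z_1$. Then
\[
F(Z_1)\ge F(Z_1\sd\{v\})+c_v .
\]
Number the other three sets so that $Z_1\sd Z_2=Z_3\sd Z_4=V\setminus\{v\}$. The definition of $F$ gives
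\[
F(Z_3)\ge F(Z_3\sd\{v\})-c_v .
\]
Now $Z_1\sd\{v\}$ is the complement of $Z_2$, and $Z_3\sd\{v\}$ is the complement of $Z_4$. Adding the two displayed inequalities and using \eqref{eq:antipodal} twice gives $\sum_iF(Z_i)\ge2t_B$.
\qed

\begin{example}
\label{ex:indep}
We show that \eqref{R6} is needed. For distinct $v,w\in\{3,4,5\}$, set
\[
t_2=t_{1v}=2,\qquad t_1=t_v=t_{2v}=3,\qquad t_{vw}=4,\qquad t_{12}=5 .
\]
This vector violates \eqref{R6}, which reads $10\le8$.

All entries are at least $2$. So \eqref{R1} needs checking only for $A\sd A'=\{1,2\}$, where its right side is $5$ or $7$. Inequality \eqref{R2} reduces to \eqref{R1} if one of its three sets is empty. Otherwise it needs checking only when the cut on its left is $\{1,2\}$ or $\{v,w\}$, where it reads $10\le12$ and $8\le10$. The entries of single parties are at most $3$, which gives \eqref{R3} and \eqref{R5}. Every party also lies in a pair whose entry is at least $3$, which gives \eqref{R4}.
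\end{example}

\section{Counterexample Construction for Eight or More Parties}
\label{sec:counter}

Let $C\subseteq\F_2^n$ be a linear code, and let $\psi_C=\sum_{x\in C}e_{x_1}\otimes\cdots\otimes e_{x_n}$. This is a stabilizer state of $n$ qubits. Write $C_A$ for the subcode supported in $A$, and $C|_A$ for the restriction of $C$ to $A$. The nonzero entries of the matrix of $\psi_C$ across $A$ form all-ones blocks with disjoint rows and columns, one for each coset of $C_A\oplus C_{[n]\setminus A}$ in $C$. Therefore
\begin{equation}
\label{eq:code}
\rho(\psi_C)_A=\dim C|_A+\dim C|_{[n]\setminus A}-\dim C .
\end{equation}
We use Reed--Muller codes. The property we need, that the middle degrees carry only a small fraction of all monomials, is the one behind Smolensky's circuit lower bound~\cite{Smo}.

\medskip
\noindent{\em Proof of Theorem~\ref{thm:eight}.}
Let $d\ge1$ and $m=2d+1$, and take the points of $\F_2^m$ as the parties. Let $C$ be the space of polynomial functions of degree at most $d$. Its dimension is $\sum_{i\le d}\binom mi=4^d$.

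Let $B$ be the set of points of Hamming weight at most $d$. Its complement is the Hamming ball of radius $d$ around the all-ones point. By M\"obius inversion, a polynomial of degree at most $d$ is determined by its values on any ball of radius $d$. Hence \eqref{eq:code} gives $\rho_B=4^d$.

Next, let $A$ be the kernel of a nonzero linear functional. Both $A$ and its complement are affine spaces of dimension $2d$. The restriction of $C$ to either has dimension $\sum_{i\le d}\binom{2d}i=\frac12\big(4^d+\binom{2d}d\big)$. Hence $\rho_A=\binom{2d}d$.

There are $2^m-1$ such cuts, and any two distinct points are separated by exactly $2^{m-1}$ of them. Giving each the weight $2^{1-m}$ therefore defines a cover $\alpha$ of $B$, and
\[
\sum_A\alpha_A\rho_A=(2-4^{-d})\binom{2d}d .
\]
For $d=1$ we have eight parties, and the cut-cover inequality reads $4\le7/2$. In general, the bound $\binom{2d}d\le4^d/\sqrt{\pi d}$ gives
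\[
\rho_B\ge\frac{\sqrt{\pi d}}2\sum_A\alpha_A\rho_A .
\]

For $n>2^m$, add parties of dimension $1$ and put them on the side of the origin in every cut used above. The ranks are unchanged, and $\alpha$ still covers $B$. Taking $d=1$ proves the first statement. Taking the largest $d$ with $2^{2d+1}\le n$ proves the second.
\qed

\section{Final Remarks}

Our results do not determine $\RC_n$ for any $n\ge6$. By Theorem~\ref{thm:pair}, what remains of Conjecture~\ref{conj} is the case $|B|=3$. A concrete instance that we could not decide is the six-party inequality
\[
r_{123}^2\le r_{145}\,r_{146}\,r_{245}\,r_{246}.
\]
It holds for stabilizer states, by Appendix~\ref{app:entropy}. The obstacle for general states is that Lemma~\ref{lm:balanced} bounds ranks through the entropies of single parties. A projection acting jointly on two parties can increase the rank across a cut that separates them.

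For $n\ge8$ we have no candidate description of $\RC_n$. It would be interesting to know whether every cut-cover inequality becomes valid when its right side, in linear form, is multiplied by a factor polylogarithmic in $n$. Theorem~\ref{thm:eight} shows that a constant factor is not enough.

\appendix
\section{Appendix 1 (Cut Covers for Entropy When $n\le7$)}
\label{app:entropy}

Here we show that the eight parties in Section~\ref{sec:counter} cannot be reduced to seven by using another stabilizer state. The argument is a fractional version of the exchange theorem of Greene and Magnanti~\cite{GM} for partitions of matroid bases.

A \emph{base} of a submodular function $g$ on a set $V$, with $g(\emptyset)=0$, is a vector $y$ such that $y(V)=g(V)$ and $y(Z)\le g(Z)$ for all $Z\subseteq V$. We use two standard facts~\cite{Edm}. A monotone submodular function has a nonnegative base. Every base of a sum of submodular functions is a sum of bases of the summands.

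\begin{proposition}
\label{prop:entropy}
Let $S$ be a nonnegative submodular function on the subsets of $[n]$, with $S(\emptyset)=0$ and $S(A)=S([n]\setminus A)$. If $B$ is a cut with $|B|\le3$, then $S$ satisfies every cut-cover inequality for $B$.
\end{proposition}

\begin{proof}
By adding parties on which $S$ does not depend, we may assume $|B|=3$. Put $V=[n]\setminus B$ and $T=S(B)$. By \eqref{eq:dual}, it suffices to find $p\ge0$ on $B\times V$ with total weight $T$ and $\delta(p)\le S$.

The function $Y\mapsto\min_{Y\subseteq Y'\subseteq B}S(Y')$ is monotone and submodular on $B$, and the same construction works on $V$. Taking bases, we obtain $w\ge0$ on $[n]$ with $w(B)=w(V)=T$, such that $w(Y)\le S(Y)$ whenever $Y\subseteq B$ or $Y\subseteq V$. Define
\[
S'(A)=\min_{A'\subseteq[n]}\big[S(A')+w(A\sd A')\big].
\]
Then $S'\le S$, and $S'$ is symmetric. It is submodular, being a partial minimum of a function that is submodular in the pair $(A,A')$. Adding a party $v$ to $A$ changes $S'(A)$ by at most $w_v$.

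We claim that $S'(Y)=w(Y)$ whenever $Y\subseteq B$ or $Y\subseteq V$. By symmetry we may assume $Y\subseteq B$. The choice $A'=\emptyset$ gives $S'(Y)\le w(Y)$. For any $A'$, submodularity and symmetry give
\[
S(A')\ge S(A'\cap B)+S(V\setminus A')-T\ge w(A'\cap B)-w(A'\cap V).
\]
Since $w(Y\sd A')\ge w(Y\setminus A')+w(A'\cap V)$, it follows that $S'(Y)\ge w(Y)$.

For $u\in B$ and $Z\subseteq V$, put
\[
g_u(Z)=\tfrac12\big(S'(uZ)-w_u+w(Z)\big).
\]
Each $g_u$ is submodular, with $g_u(\emptyset)=0$, $g_u(V)=T-w_u$ and $g_u(\{v\})\le w_v$. Two applications of submodularity give
\[
\sum_{u\in B}S'(uZ)\ge S'(B\cup Z)+2S'(Z)=T+w(Z).
\]
Thus $\sum_ug_u(Z)\ge2w(Z)$, with equality for $Z=V$. So the restriction of $2w$ to $V$ is a base of $\sum_ug_u$, and we can write it as $\sum_uy_u$ with $y_u$ a base of $g_u$.

Put $p_{uv}=w_v-y_u(v)$, which is nonnegative. Then $\sum_vp_{uv}=w_u$ and $\sum_up_{uv}=w_v$, so $p$ has total weight $T$. Every cut has a side of the form $Z$ or $uZ$, with $Z\subseteq V$ and $u\in B$. For these sides,
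\[
\delta(p)_Z=w(Z)\le S(Z),\qquad\delta(p)_{uZ}=w_u-w(Z)+2y_u(Z)\le S'(uZ)\le S(uZ).\qedhere
\]
\end{proof}

The von Neumann entropy of a pure state satisfies the hypotheses of Proposition~\ref{prop:entropy}, and it obeys $S(A)\le\rho_A$. If the nonzero Schmidt coefficients across $B$ are all equal, then also $S(B)=\rho_B$. Hence the ranks of such a state satisfy all cut-cover inequalities for $B$ when $|B|\le3$. For $n\le7$, this applies to every cut of every stabilizer state.

\end{document}
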